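\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[A prime power and a power: the optimal range]
{On the optimal range for the sum of a prime power and a power in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{k,\ell}(N)$ count the representations $N=p^k+n^\ell$ with weight $\log p$.
Languasco and Zaccagnini, and Suzuki, gave ranges of $H$ in which the average of
$R_{k,\ell}(N)$ over $(X,X+H]$ has the expected asymptotic behaviour.
We determine the optimal range, without even a loss of $X^\epsilon$,
for all $k,\ell\ge2$ with $\max(k,\ell)\ge13$.
For $p^2+n^2$ we reach $H=X^{5/11+\epsilon}$, which is shorter than what was known
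under the Riemann hypothesis. For $p+n^2$, without that hypothesis,
we lower Suzuki's exponent $0.3368\cdots$ to $97/360=0.2694\cdots$.
\end{abstract}
\maketitle

\section{Introduction}
For integers $k\ge1$ and $\ell\ge2$, consider the representation function
\[
R(N)=R_{k,\ell}(N)=\sum_{p^k+n^\ell=N}\log p,
\]
where $p$ is a prime and $n$ is a positive integer. Write $L=\log X$ and
\[
\M=HX^{\frac1k+\frac1\ell-1},\quad
C_{k,\ell}=\frac{\Gamma(\frac1k)\Gamma(\frac1\ell)}{k\ell\,\Gamma(\frac1k+\frac1\ell)},\quad
B=\exp\bigl(c(L/\log L)^{1/3}\bigr),
\]
where $c=c(k,\ell,\epsilon)>0$ is small. We always assume
$X^\epsilon\le H\le X^{1-\epsilon}$, and we ask how small $H$ can be in the formula
\begin{equation}\label{asymp}
\sum_{X<N\le X+H}R(N)=C_{k,\ell}\M+O(\M B^{-1}).
\end{equation}
The circle method gave the following answers.

\begin{pretheorem}[Languasco and Zaccagnini \cite{LZ1,LZ2,LZ3}]\label{thm:LZ}
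For $k,\ell\ge2$, formula \eqref{asymp} holds if
$H\ge X^{1-\min(\frac5{6k},\frac1\ell)+\epsilon}$.
Under the Riemann hypothesis, its left-hand side is asymptotic to $C_{k,\ell}\M$
if $(k,\ell)=(1,2)$ and $H\ge X^{\frac14+\epsilon}$,
or if $k\ge2$, $\ell=2$ and $H\ge X^{1-\frac1k+\epsilon}$.
\end{pretheorem}

Suzuki combined the explicit formula with Poisson summation over $n$.

\begin{pretheorem}[Suzuki \cite{Suzuki}]\label{thm:S}
Formula \eqref{asymp} holds if $H\ge X^{1-\theta_S+\epsilon}$,
for an explicit exponent $\theta_S(k,\ell)\le\frac{\ell}{2k(\ell-1)}$.
In particular $1-\theta_S(1,2)=0.3368\cdots$, and $\theta_S(k,2)=\frac1k$ for $k\ge2$.
\end{pretheorem}

The later density estimate of Guth and Maynard \cite{GM} can be inserted into Suzuki's proof.
However, the zeros on the critical line already prevent that proof from passing
$\frac{\ell}{2k(\ell-1)}$, and from going below $H=X^{1/3}$ when $(k,\ell)=(1,2)$.

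To state our main result, define
\[
\theta(k,\ell)=\frac1k\max\Bigl(\frac5{12},\tau\Bigl(\frac k\ell\Bigr)\Bigr),\qquad
\tau(\nu)=
\begin{cases}
\frac{263}{180}\nu&(0\le\nu\le\frac12),\\[1mm]
\frac{23}{60}+\frac{25}{36}\nu&(\frac12\le\nu\le\frac35),\\[1mm]
\frac12+\frac12\nu&(\frac35\le\nu\le\frac79),\\[1mm]
\frac2{11}+\frac{10}{11}\nu&(\frac79\le\nu\le2),\\[1mm]
\nu&(\nu\ge2).
\end{cases}
\]

\begin{theorem}\label{thm:main}
For integers $k\ge1$, $\ell\ge2$ and $\epsilon>0$, we have
\begin{equation}\label{main}
\sum_{X<N\le X+H}R(N)=C_{k,\ell}\M+O\bigl(\M B^{-1}+H^{\frac1k}+H^{\frac1\ell}L\bigr)
\end{equation}
provided $X^{1-\theta(k,\ell)+\epsilon}\le H\le X^{1-\epsilon}$.
The implied constant depends only on $k,\ell,\epsilon$.
\end{theorem}

The last two error terms are both attained, and this identifies the true threshold.
For $k,\ell\ge2$, let
\[
\theta^*=\min\Bigl(\frac{k}{\ell(k-1)},\frac{\ell}{k(\ell-1)}\Bigr),\qquad
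H_0=\begin{cases}X^{1-\theta^*}&(k<\ell),\\
X^{1-\theta^*}L^{\frac{\ell}{\ell-1}}&(k\ge\ell).\end{cases}
\]

\begin{theorem}\label{thm:sharp}
Let $k,\ell\ge2$ satisfy $\theta^*<\theta(k,\ell)$. This is the case for all but at most
$41$ pairs, and in particular whenever $\max(k,\ell)\ge13$. Let $H=H(X)$. Then
\[
\sum_{X<N\le X+H}R(N)\sim C_{k,\ell}\M\qquad(X\to\infty)
\]
is true if $H/H_0\to\infty$, and is false if $H/H_0$ is bounded.
\end{theorem}

Theorem \ref{thm:S} reaches $H_0X^\epsilon$ when $\ell$ is larger than about $\frac{12}5k$,
but not in general. Table \ref{tab} gives some comparisons.
For a few pairs with $\ell>2k$, such as $(1,3)$ and $(2,5)$,
Theorem \ref{thm:S} still has the wider range.

\begin{table}[htb]
\caption{Exponents $\Theta$ such that \eqref{asymp} holds for $H\ge X^{\Theta+\epsilon}$}
\label{tab}
\begin{tabular}{c|ccc}
$(k,\ell)$&Theorems \ref{thm:LZ}, \ref{thm:S}&Theorem \ref{thm:main}&$1-\theta^*$\\\hline
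$(2,2)$&$1/2$&$5/11$&$0$\\
$(3,2)$&$2/3$&$16/33$&$1/3$\\
$(k,2)$, $k\ge4$&$1-1/k$&$1-2/k$&$1-2/k$\\
$(2,3)$&$5/8$&$7/12$&$1/3$\\
$(3,3)$&$13/18$&$7/11$&$1/2$\\
$(k,k)$, $k\ge12$&$1-5/(6k)$&$1-1/(k-1)$&$1-1/(k-1)$
\end{tabular}
\end{table}

For the sum of a prime and a square, Theorem \ref{thm:main} reads as follows.

\begin{theorem}\label{thm:12}
For $(k,\ell)=(1,2)$, formula \eqref{asymp} holds provided
$X^{\frac{97}{360}+\epsilon}\le H\le X^{1-\epsilon}$.
\end{theorem}

We also extend the conditional exponent $\frac14$ of Theorem \ref{thm:LZ} to every pair.

\begin{theorem}\label{thm:RH}
Under the Riemann hypothesis, \eqref{main} also holds provided
$X^{1-\frac1{2k}-\frac1{2\ell}+\epsilon}\le H\le X^{1-\epsilon}$.
\end{theorem}

Pintz \cite{Pintz} reports a very recently announced proof of the Riemann hypothesis.
We have not examined it and do not use it. If it stands, then Theorem \ref{thm:RH}
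is unconditional and Theorem \ref{thm:LZ} supersedes Theorem \ref{thm:12}.
For $k>\frac79\ell$, Theorem \ref{thm:main} goes beyond all these conditional results.
We do not obtain the optimal range for $k=1$, where one expects $H\ge X^\epsilon$,
or for most of the pairs left out of Theorem \ref{thm:sharp}.

Like Suzuki, we apply Poisson summation over $n$, but we treat the primes by
Heath-Brown's identity \cite{HB} and first remove the two ends of the curve $x^k+y^\ell=X$.
For $k>\frac79\ell$ we then use the two-dimensional van der Corput method.
For smaller $k$ we use Dirichlet polynomials, as Balog \cite{Balog} and Harman \cite{Harman}
did for $\sqrt p$ modulo one. The main new ingredient is a large values estimate for
$\sum_n(X-n^\ell)^{it}$. Its first step follows the high--low method of
Guth, Maldague and Wang \cite{GMW}, which Fu, Guth and Maldague \cite{FGM}
applied to short generalized Dirichlet sequences.

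\section{Notations and conventions}
We take $X$ large and write $e(x)=e^{2\pi ix}$,
\[
P=X^{1/k},\quad Q=X^{1/\ell},\quad T=X/H,\quad \nu=k/\ell,\quad \delta=\exp(-L^{2/5}).
\]
Thus $Q=P^\nu$ and $\M=PQ/T$. The number $\eta>0$ is sufficiently small in terms of
$k,\ell,\epsilon$, and implied constants may depend on $k,\ell,\epsilon,\eta$,
except that the constant in $X^{O(\eta)}$ is absolute.
A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$.

We write $U\preceq V$ if $|U|\le\delta^{-C}|V|$ for some constant $C$,
and $U\approx V$ if $U\preceq V\preceq U$.
Note that $L^C\preceq1$ and $\delta^{-C}\ll X^\eta$.
A smooth function is \emph{tame} if it and each of its partial derivatives are $\preceq1$,
uniformly in any further parameters.
A \emph{weight} is a tame function supported in a ball of radius $\preceq1$.
A \emph{phase} is a real function that is tame within a distance $\approx1$
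of the support of the accompanying weight.
By a partition of unity, a weight is a sum of $\preceq1$ weights supported in cubes of side
$\rho=\delta^C$, where $C$ is as large as we please in terms of the phase.
We call this \emph{localizing}.

A function $\varphi(\xi_1,\xi_2)$ is \emph{regular} at a point if
$\psi=\partial_1\partial_2\varphi$ satisfies there
\[
\partial_1\psi\approx1,\qquad\partial_2\psi\approx1,\qquad\det\operatorname{Hess}\psi\approx1.
\]
Finally, on $(0,1)$ we define
\[
y(z)=(1-z^k)^{1/\ell},\quad f(x)=\frac{\log(1-x^\ell)}{2\pi k},\quad
\chi(x)=\frac{f'(x)}{f''(x)}=\frac{x(1-x^\ell)}{\ell-1+x^\ell}.
\]

\section{Preliminary lemmas}
We use freely van der Corput's inequality and the first and second derivative tests
for exponential sums \cite[Chapter 2]{GK}.
The first lemma is the stationary phase method in our notation.

\begin{lemma}\label{lem:osc}
Let $w(x,\mathbf y)$ be a weight, $\varphi(x,\mathbf y)$ a phase, $\Theta>0$, and
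$I(\mathbf y)=\int w\,e(\Theta\varphi)\,dx$.
\begin{enumerate}
\item[(i)] If $\varphi_x\approx1$ on the support of $w$, then $I$ and each of its derivatives
are $\preceq(1+\Theta)^{-A}$ for every $A$.
\item[(ii)] If $\varphi_{xx}\approx1$ there and $\Theta\ge X^\eta$, then up to a negligible error
$I$ is a sum of $\preceq1$ terms
$\Theta^{-1/2}w^*(\mathbf y)e(\Theta\varphi(x(\mathbf y),\mathbf y))$.
Here $w^*$ is a weight, $x(\mathbf y)$ is a tame solution of $\varphi_x=0$, and
$(x(\mathbf y),\mathbf y)$ lies within any prescribed power of $\delta$ of the support of $w$.
\item[(iii)] If $w,\varphi$ are functions on $\mathbb R^2$ and
$\det\operatorname{Hess}\varphi\approx1$ on the support of $w$, then
$\iint w(\mathbf x)e(\Theta\varphi(\mathbf x)-\mathbf a\cdot\mathbf x)\,d\mathbf x\preceq\Theta^{-1}$
uniformly in $\mathbf a\in\mathbb R^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is repeated integration by parts. For (ii), localize.
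If $|\varphi_x|\ge\rho^{1/2}$ throughout a cube, use (i).
Otherwise the implicit function theorem gives $x(\mathbf y)$ within $\rho^{1/3}$ of the cube.
The substitution
\[
s=(x-x(\mathbf y))\Bigl(\int_0^1(1-r)
\bigl|\varphi_{xx}\bigl(x(\mathbf y)+r(x-x(\mathbf y)),\mathbf y\bigr)\bigr|dr\Bigr)^{1/2}
\]
is tame with tame inverse, and it turns $\varphi$ into $\varphi(x(\mathbf y),\mathbf y)\pm s^2$.
For the resulting weight $w_1$ we have
\[
\int w_1(s,\mathbf y)e(\pm\Theta s^2)ds
=\frac{e(\pm\frac18)}{\sqrt{2\Theta}}\int\widehat w_1(\xi,\mathbf y)
e\Bigl(\mp\frac{\xi^2}{4\Theta}\Bigr)d\xi,
\]
and the last integral is a weight in $\mathbf y$.

For (iii), localize, so that
$|\nabla\varphi(\mathbf x+\mathbf z)-\nabla\varphi(\mathbf x)|\approx|\mathbf z|$ on the support.
Expanding the squared modulus and integrating by parts in $\mathbf x$,
we find that it is $\preceq\iint(1+\Theta|\mathbf z|)^{-3}d\mathbf z\ll\Theta^{-2}$.
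\end{proof}

\begin{lemma}\label{lem:bil}
Let $\varphi$ be a phase that is regular on the support of a weight $w$.
Let $1\le M_1,M_2\le X$, $M=M_1M_2$ and $|\alpha_m|,|\beta_n|\le1$. Then
\[
\Sigma=\sum_{m,n}\alpha_m\beta_n\,w\Bigl(\frac m{M_1},\frac n{M_2}\Bigr)
e\Bigl(\Theta\varphi\Bigl(\frac m{M_1},\frac n{M_2}\Bigr)\Bigr)\ll X^\eta\frac MS
\]
provided $S\ge1$, $S^4\preceq M_1$, $S^2\preceq M_2$ and $MS^{-2}\le\Theta\le M^2S^{-10}$.
\end{lemma}
\begin{proof}
Localize, and let $R_1=[S^4]$, $R_2=[S^2]$.
Apply Cauchy's inequality in $m$ and van der Corput's inequality in $n$, with shifts $r_2$.
For each $r_2\ne0$, apply Cauchy's inequality in $n$ and van der Corput's inequality in $m$,
with shifts $r_1$. This gives
\[
\Bigl|\frac\Sigma M\Bigr|^4\preceq\frac1{R_2^2}+\frac1{R_1}
+\frac1{R_1R_2M}\sum_{1\le r_i<R_i}
\Bigl|\sum_{m,n}\bigl(w_r\,e(\Theta_r\psi_r)\bigr)\Bigl(\frac m{M_1},\frac n{M_2}\Bigr)\Bigr|.
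\]
Here $w_r$ is a weight, $\Theta_r=\Theta r_1r_2/M$, and $\psi_r$ is the mean of
$\partial_1\partial_2\varphi$ over a rectangle with sides $r_i/M_i\le\rho$.
Hence the first partial derivatives and the Hessian determinant of $\psi_r$ are $\approx1$.

There are $\preceq X^\eta M/\Theta$ pairs $r$ with $\Theta_r\le X^\eta$,
and we estimate them trivially. To the others we apply Poisson summation in both variables.
By Lemma \ref{lem:osc}(i), only frequencies $(a_1,a_2)$ with $a_iM_i\approx\Theta_r$ matter.
There are $\preceq\Theta_r^2/M$ of these, and each contributes $\preceq M/\Theta_r$
by Lemma \ref{lem:osc}(iii). Therefore
\[
|\Sigma/M|^4\preceq S^{-4}+X^\eta M\Theta^{-1}S^{-6}+\Theta S^6M^{-2}\ll X^\eta S^{-4}.\qedhere
\]
\end{proof}

We turn to the decomposition of the von Mangoldt function $\Lambda$.

\begin{lemma}\label{lem:HB}
On $[1,P]$, the function $\Lambda$ is a linear combination, with bounded coefficients,
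of $O(L^{10})$ convolutions $a=a_1*\dots*a_{10}$, where $a_i\ll L$ is supported in
$[N_i/2,2N_i]$ and $N_1\ge\dots\ge N_{10}\ge1$.
If $N_1\cdots N_{10}\approx P$, then one of the following holds:
\begin{enumerate}
\item[(I)] $N_1\succeq P^{1/4}$, and $a_1(m)=\omega(m/N_1)$ for a weight $\omega$ on $[\frac12,2]$;
\item[(II)] some subproduct $M$ of the $N_i$ satisfies $P^{1/4}\preceq M\preceq P^{3/8}$;
\item[(III)] $M=N_4N_5$ satisfies $P^{3/8}\preceq M\preceq P^{2/5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Heath-Brown's identity \cite{HB} states that for $m\le P$,
\[
\Lambda(m)=\sum_{j=1}^5(-1)^{j-1}\binom5j
\sum_{\substack{m_1\cdots m_{2j}=m\\m_1,\dots,m_j\le P^{1/5}}}\mu(m_1)\cdots\mu(m_j)\log m_{2j}.
\]
Insert a smooth dyadic partition of unity in each variable, and add trivial factors.
Write $N_i=(N_1\cdots N_{10})^{\alpha_i}$. If $\alpha_1\ge\frac14$, we have (I).
Otherwise $\alpha_4+\dots+\alpha_{10}>\frac14$.
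Since $\alpha_4+\alpha_5\le\frac25$, we have (II) or (III) if $\alpha_4+\alpha_5\ge\frac14$.
In the remaining case $\alpha_i<\frac18$ for $i\ge5$,
so some sum $\alpha_4+\dots+\alpha_i$ lies in $[\frac14,\frac38]$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $a$ be as in Lemma \ref{lem:HB} with $N_1\cdots N_{10}\approx P$, and put
$D(t)=P^{-1/2}\sum a(m)m^{-it}$. Let $T_0=P^\tau$ with $0<\tau\le1$,
and take $L^r$-norms with respect to $dt/T_0$ on $Q^{1/2}\le|t|\le T_0$. Then
\[
\|D\|_{4/3}\preceq P^{e_1},\qquad
e_1=\max\bigl(0,\tfrac15-\tfrac\tau4,\tfrac38-\tfrac\tau2,\tfrac12-\tfrac{3\tau}4\bigr).
\]
If $\tau\ge\frac23$, then also
\[
\|D\|_{34/27}\preceq P^{e_2},\qquad 17e_2=\max\bigl(0,\tfrac85-2\tau,\tfrac{21}4-7\tau\bigr).
\]
\end{lemma}
\begin{proof}
Normalize each factor of $D$ by the square root of its length.
By the mean value theorem for Dirichlet polynomials, a subproduct of length $M$
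has $L^{2r}$-norm $\preceq(1+M^r/T_0)^{1/(2r)}$ for $r=1,2,3$.
In case (I), Mellin inversion and the fourth moment bound
$\int_0^V|\zeta(\frac12+it)|^4dt\ll V\log^4V$ show that the first factor has
$L^4$-norm $\preceq1$. The pole of $\zeta$ is negligible here because $|t|\ge Q^{1/2}$.
By H\"older's inequality, $\|D\|_{4/3}\preceq(1+P^{3/4}/T_0)^{1/2}$ in case (I), and
\[
\|D\|_{4/3}\preceq\bigl(1+P/(MT_0)\bigr)^{1/2}\bigl(1+M^2/T_0\bigr)^{1/4}
\]
in cases (II) and (III). The first claim follows.

Let $\tau\ge\frac23$. Either (I) holds with $N_1\succeq P^{1/3}$,
or some subproduct is $\succeq P^{1/3}$ and $\preceq P^{2/3}$.
Cauchy's inequality gives $\|D\|_1\preceq1$ in both events.
In cases (I) and (II) we have $\|D\|_{4/3}\preceq1+P^{3/8-\tau/2}$, and we use
$\|D\|_{34/27}\le\|D\|_1^{3/17}\|D\|_{4/3}^{14/17}$.
In case (III), each of $N_4^3$, $N_5^3$ and $P/M$ is $\preceq P^{5/8}\le T_0$.
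Hence $\|D\|_{4/3}\preceq1+P^{1/5-\tau/4}$, and H\"older's inequality with exponents $6,6,2$
gives $\|D\|_{6/5}\preceq1$. Now use
$\|D\|_{34/27}\le\|D\|_{6/5}^{9/17}\|D\|_{4/3}^{8/17}$.
\end{proof}

The last lemma of this section shows that our phases degenerate at only finitely many points.
Near a point where $\chi'\chi''\ne0$, define a function $\gamma$ by
\[
\gamma(z)=x+z\chi(x),\qquad z=-1/\chi'(x).
\]
Thus $\gamma(z)$ is the stationary value of $x\mapsto x+z\chi(x)$.

\begin{lemma}\label{lem:Z}
There is a finite set $\Z\subset[0,1]$, containing $0$ and $1$ and depending only on $k,\ell$,
with the following property. Call $x\in(0,1)$ \emph{good} if its distance from $\Z$ is $\gg\delta$.
For good $x$ and $\kappa,\xi_1,\xi_2\approx1$:
\begin{enumerate}
\item[(a)] $f',f'',\chi,\chi',\chi''$ are $\approx1$ at $x$;
\item[(b)] $\gamma(\kappa\xi_2/\xi_1)$ is regular where $\kappa\xi_2/\xi_1=-1/\chi'(x)$;
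\item[(c)] if $y(z)=x$, then $y''(z)\approx1$, and $y(\xi_1\xi_2)$ is regular where $\xi_1\xi_2=z$.
\end{enumerate}
All these functions are tame near the points in question.
\end{lemma}
\begin{proof}
The conditions say that finitely many algebraic functions of $x$ are $\approx1$.
It suffices to show that none of them vanishes identically,
and to put their zeros and singularities into $\Z$. This is clear for (a).

In (b), let $z=\kappa\xi_2/\xi_1$ and $\Omega(z)=-(z\gamma'(z))'$.
Then $\psi=\kappa\xi_1^{-2}\Omega(z)$. Up to factors $\approx1$, the three quantities are
\[
2\Omega+z\Omega',\qquad\Omega',\qquad2\Omega\Omega''-3\Omega'^2 .
\]
If one of them vanishes identically, then $\Omega$ is a rational function of $z$;
for the third, $\Omega=0$ or $|\Omega|^{-1/2}$ is linear.
Since $\gamma'(z)=\chi(x)$, we have $\Omega=\chi'^2/\chi''-\chi$.
The substitution $x\mapsto e(1/\ell)x$ fixes the rational function $z$
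and multiplies $\Omega$ by $e(1/\ell)\ne1$.
So $\Omega=0$, that is, $\chi'^2=\chi\chi''$ identically. This fails at $x=0$.

In (c), $\psi=\Xi(z)$ with $\Xi=(zy')'$. The three quantities are
$\xi_2\Xi'$, $\xi_1\Xi'$ and $-\Xi'(\Xi'+2z\Xi'')$.
As $z\to1$ we have $|y^{(r)}(z)|\asymp(1-z)^{1/\ell-r}$,
so $y''$, $\Xi'$ and $\Xi'+2z\Xi''$ are unbounded.
\end{proof}

\section{Preliminary calculations}
We begin by removing the solutions near $\Z$.
This is the source of the last two error terms in \eqref{main}.

\begin{lemma}\label{lem:ends}
The solutions of $X<p^k+n^\ell\le X+H$ with $n/Q$ within $2\delta$ of $\Z$,
counted with weight $\log p$, contribute
\[
\ll\M B^{-1}+H^{1/k}+H^{1/\ell}L+T^{1/2}L.
\]
\end{lemma}
\begin{proof}
For $k=1$ the contribution is $\ll\delta QHL$. Let $k\ge2$.
Both $p/P$ and $n/Q$ lie in $O(1)$ intervals of length $O(\delta^{1/k})$,
and one of $p^k,n^\ell$ is at most $\frac23X$.
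Suppose first that $p^k\le\frac23X$, so that $n=Qy(p/P)+O(Q/T)$.

If $p\le M_0=PQ^{-1/k}$, then $n$ takes $O(1+Q/T)$ values.
For each of them, $p$ lies in an interval of length $H^{1/k}$.
By the Brun--Titchmarsh inequality the contribution is
\[
\ll H^{1/k}(1+Q/T)=H^{1/k}+\M T^{-1/k}.
\]

If $p>M_0$, we bound $\log p$ by $L$ and count all integers $m$ in place of $p$.
When $T\ll Q$, there are trivially $O(\delta^{1/k}\M)$ pairs $(m,n)$.
Otherwise $n$ is determined by $m$, and $Qy(m/P)$ is within $O(Q/T)$ of an integer.
Let $m$ run through $M'$ consecutive integers in $(M,2M]$.
The function $jQy(m/P)$ has first and second derivatives of sizes $\Theta_j/M$ and $\Theta_j/M^2$,
where $\Theta_j=jQ(M/P)^k$. By the first derivative test if $\Theta_j/M$ is small,
and the second derivative test otherwise, its exponential sum is $\ll\Theta_j^{1/2}+M/\Theta_j$.
The Fej\'er kernel of order $J\asymp T/Q$ therefore bounds the count by
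\[
\ll\frac{M'}J+\frac1J\sum_{j\le J}\Bigl(\Theta_j^{1/2}+\frac M{\Theta_j}\Bigr)
\ll\frac{M'Q}T+T^{1/2}\Bigl(\frac MP\Bigr)^{k/2}+\frac{L\M}{Q^{1/k}}\Bigl(\frac{M_0}M\Bigr)^{k-1}.
\]
Summing over dyadic $M\ge M_0$ gives $O(\delta^{1/k}\M+T^{1/2})$ pairs, which is acceptable.

The case $n^\ell\le\frac23X$ is symmetric, except that we estimate the range
$n\le QP^{-1/\ell}$ trivially by $O(H^{1/\ell}L(1+P/T))$.
\end{proof}

Fix a weight $w$ on $(0,1)$ with $0\le w\le1$, which vanishes within $\delta$ of $\Z$
and equals $1$ at distance at least $2\delta$ from $\Z$.
Let $u$ be a nonnegative weight on $[-1,2]$ of total variation $2$, with $\int u=1+O(\delta)$,
which is either a majorant or a minorant of the indicator function of $(0,1]$. Put
\[
\Sigma(a)=\sum_{m,n\ge1}a(m)\,w\Bigl(\frac nQ\Bigr)u\Bigl(\frac{m^k+n^\ell-X}H\Bigr).
\]
Only $m\le P$ with $m\approx P$ occur here.
Let $\Sigma_0(a)$ be the same expression with the sum over $n$ replaced by an integral,
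and let $\E(a)=\Sigma(a)-\Sigma_0(a)$.

\begin{lemma}\label{lem:expand}
We have $\Sigma_0(\Lambda)=C_{k,\ell}\M+O(\M B^{-1})$. For finitely supported $a$,
\begin{align}
\E(a)&=\frac QT\sum_{h\ne0}\sum_ma(m)V_1\Bigl(\frac mP,\frac{hQ}T\Bigr)
e\Bigl(hQy\Bigl(\frac mP\Bigr)\Bigr),\label{E1}\\
\E(a)&=\frac1T\int_{-\infty}^\infty\sum_ma(m)\Bigl(\frac mP\Bigr)^{-it}F(t)\,dt,\label{E2}
\end{align}
where
\begin{equation}\label{F}
F(t)=\sum_nV_2\Bigl(\frac nQ,\frac tT\Bigr)e\Bigl(tf\Bigl(\frac nQ\Bigr)\Bigr)
-Q\int V_2\Bigl(x,\frac tT\Bigr)e(tf(x))\,dx .
\end{equation}
The functions $V_1(z,\xi)$ and $V_2(x,\xi)$ vanish unless $y(z)$, respectively $x$, is good.
They and all their derivatives are $\preceq(1+|\xi|)^{-A}$ for every $A$.
\end{lemma}
\begin{proof}
Write $z=m/P$, $x=n/Q$ and $y=y(z)$. With $x=y+s/T$, the factor multiplying $a(m)$ is
$w(y+s/T)\,u\bigl(T((y+s/T)^\ell-y^\ell)\bigr)$, a weight in $(z,s)$.
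Let $V_1(z,\xi)$ be its integral against $e(\xi s)\,ds$.
Poisson summation in $n$ gives \eqref{E1}, the term $h=0$ being $\Sigma_0(a)$. Also
\[
V_1(z,0)-\frac{w(y)}{\ell y^{\ell-1}}\int u\preceq\frac1T.
\]
The prime number theorem with error $O(P\exp(-c\sqrt L))$ and the substitution $x=y(z)$ now give
\[
\frac{\Sigma_0(\Lambda)}\M=\frac1k\int_0^1w(x)(1-x^\ell)^{\frac1k-1}dx+O(\delta)
=C_{k,\ell}+O(\delta^{1/k}).
\]
If we put instead $s=T(\log z-2\pi f(x))$, the same factor is
$w(x)\,u\bigl(T(1-x^\ell)(e^{ks/T}-1)\bigr)$, a weight in $(x,s)$.
Write it as $\int V_2(x,\xi)e^{-i\xi s}d\xi$ and set $t=\xi T$. This gives \eqref{E2}.
\end{proof}

\section{Large values of the sum over the $\ell$-th powers}
By Poisson summation,
\begin{equation}\label{FP}
F(t)=Q\sum_{h\ne0}\int V_2\Bigl(x,\frac tT\Bigr)e\bigl(tf(x)+hQx\bigr)dx.
\end{equation}
In particular $F(t)$ is negligible for $|t|\le Q^{1/2}$.
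For $t,h>0$, let $x=x(t,h)$ be the solution of $tf'(x)+hQ=0$, and put $\phi(t,h)=tf(x)+hQx$. Then
\begin{equation}\label{phi}
\phi_t=f(x),\qquad\phi_h=Qx,\qquad\phi_{hh}=\frac{Q\chi(x)}h,\qquad\phi_{th}=-\frac{Q\chi(x)}t.
\end{equation}

\begin{lemma}\label{lem:U}
Let $Q^{1/2}\le Y\le Q^{3/2}$, $K=Y/Q$ and
\[
U(t)=\sum_hv\Bigl(\frac tY,\frac hK\Bigr)e(\phi(t,h)),
\]
where $v$ is a weight on whose support $t\asymp Y$, $h>0$ and $x(t,h)$ is good. For $W>0$,
\[
\operatorname{meas}\{t:|U(t)|\ge WK^{1/2}\}
\ll X^{O(\eta)}\frac Y{W^4}\Bigl(1+\Bigl(\frac{K^6}{Q^2W^6}\Bigr)^{1/7}\Bigr).
\]
\end{lemma}
\begin{proof}
Localize $v$. We may assume $X^\eta\le W\preceq K^{1/2}$,
since otherwise the bound is trivial or the set is empty.
Let $\mathcal T$ be a maximal $1$-separated subset of the set. It suffices to bound $|\mathcal T|$. Put
\[
R=X^{-\eta}W^2,\qquad J_1=X^\eta K/R\le K.
\]

\emph{Step 1: reduction to a mean square.}
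Fix a smooth compactly supported $\omega\ge0$ with $\omega\ge1$ on $[-2,2]$, and let
\[
g(t)=\int\bigl(|U|^2+|U'|^2\bigr)(t+R\sigma)\,\omega(\sigma)\,d\sigma,\qquad
r(t)=|\mathcal T\cap[t-R,t+R]|.
\]
Since $|U(t_0)|^2\ll\int_{t_0-1/2}^{t_0+1/2}(|U|^2+|U'|^2)$, we have
$g(t)\gg r(t)W^2K/R=r(t)X^\eta K$.

By \eqref{phi}, $U'$ is a sum of the same form as $U$. Expanding the squares, we get
\[
g(t)=\sum_d\sum_hc_d\Bigl(\frac tY,\frac hK\Bigr)e\bigl(\phi(t,h+d)-\phi(t,h)\bigr),
\]
where $c_d$ is the integral over $\sigma$ of a weight times
\[
e\Bigl(\int_0^{R\sigma}\!\!\int_0^d\phi_{th}(t+s,h+s')\,ds'ds\Bigr).
\]
By \eqref{phi}, this double integral is $dR/K$ times a tame function of $(\sigma,t/Y,h/K)$
whose $\sigma$-derivative is $\approx1$.
So by Lemma \ref{lem:osc}(i), $c_d$ is a weight uniformly in $d$, and is negligible for $|d|>J_1$.
It vanishes unless $h$ and $h+d$ lie in a fixed interval of length $\rho K$.

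The terms with $d=0$ contribute $\preceq K$.
Hence the part $G(t)$ of $g(t)$ with $0<|d|\le J_1$ satisfies $|G(t)|\ge Kr(t)$, and
\begin{equation}\label{highlow}
RK^2|\mathcal T|\le\int|G(t)|^2dt.
\end{equation}

\emph{Step 2: differencing.}
Let $1\le J_2\le K$ be an integer. By van der Corput's inequality in $h$,
\begin{equation}\label{vdC}
\int|G|^2dt\ll\frac K{J_2}\sum_{0<|d|\le J_1}\sum_j
\Bigl|\sum_{|b|<J_2}\Bigl(1-\frac{|b|}{J_2}\Bigr)\sum_hI_{d,j}(h,b)\Bigr|,
\end{equation}
where
\[
I_{d,j}(h,b)=\int c_{d+j}\Bigl(\frac tY,\frac{h+b}K\Bigr)
\overline{c_d\Bigl(\frac tY,\frac hK\Bigr)}\,e(\Phi)\,dt
\]
and
\begin{align*}
\Phi&=\phi(t,h+b+d+j)-\phi(t,h+b)-\phi(t,h+d)+\phi(t,h)\\
&=j\int_0^1\phi_h(t,h+b+d+sj)\,ds+bd\int_0^1\!\!\int_0^1\phi_{hh}(t,h+sb+s'd)\,ds\,ds'.
\end{align*}
Only $b,d,j\ll\rho K$ occur.
Split the $b\ne0$ into ranges $M\le\pm b<2M$, and take $x=x(t,h)$ as the variable of integration,
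so that $t/Y=-(h/K)/f'(x)$. By \eqref{phi},
\begin{equation}\label{Phi}
\Phi=Qj\,(x+\rho E_1)+\frac{Qbd}h\,(\chi(x)+\rho E_2),
\end{equation}
where $E_1,E_2$ are tame functions of $(x,h/K,b/M)$, with bounds independent of $\rho$.

The terms with $b=j=0$ contribute $\preceq YJ_1K$ to the sum over $d,j$ in \eqref{vdC}.
Consider the other terms. Unless $j\approx bd/K$, with a constant independent of $\rho$,
one of the two parts of \eqref{Phi} dominates $\Phi_x$. In that event
\[
\Phi_x\approx Q|j|+Q|bd|/K\ge Q/K\ge Q^{1/2},
\]
and the integral is negligible. We may therefore assume $j\ne0$, $b\ne0$ and $j\approx Md/K$.

\emph{Step 3: the remaining terms.}
Fix such $d,j,M$, and put $\Theta=Q|j|$ and $z=bd/(jh)\approx1$.
Then $\Phi/(Qj)$ differs from $x+z\chi(x)$ by $\rho$ times a tame function,
and its second $x$-derivative is $\approx1$.
By Lemma \ref{lem:osc}(ii), up to a negligible error $I_{d,j}(h,b)$ is a sum of $\preceq1$ terms
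\[
Y\Theta^{-1/2}w^*\Bigl(\frac hK,\frac bM\Bigr)e\bigl(Qj(\gamma(z)+\rho E_3)\bigr).
\]
By the implicit function theorem, $E_3$ is tame in $(h/K,b/M)$, with bounds independent of $\rho$.
So, if $\rho$ was chosen small enough, Lemma \ref{lem:Z}(b) shows that
$\gamma(z)+\rho E_3$ is regular.

We apply Lemma \ref{lem:bil} with $M_1=K$, $M_2=M$ and $S=(KM)^{1/5}\Theta^{-1/10}$.
Since $\Theta\ge Q\ge K^2\ge KM$, we have $S\le M^{1/5}$, and all its hypotheses hold if $S\ge1$.
If $S<1$, its conclusion is trivial. The sum over $h$ and $b$ is thus
\[
\ll X^{2\eta}Y(KM)^{4/5}(Q|j|)^{-2/5}.
\]
We sum this over $0<|j|\preceq J_1J_2/K$, $|d|\le J_1$ and dyadic $M\le J_2$, and obtain
\[
\int|G|^2dt\ll X^{3\eta}\frac{YJ_1K^2}{J_2}
\Bigl(1+\Bigl(\frac{J_1^3J_2^7}{K^4Q^2}\Bigr)^{1/5}\Bigr).
\]
Take $J_2=[\min(K,(K^4Q^2J_1^{-3})^{1/7})]$, which is at least $1$. By \eqref{highlow},
\[
|\mathcal T|\ll X^{3\eta}\frac{YJ_1}{RJ_2}
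\ll X^{O(\eta)}\frac Y{W^4}\Bigl(1+\Bigl(\frac{K^3J_1^3}{Q^2}\Bigr)^{1/7}\Bigr).
\]
Since $J_1=X^{2\eta}KW^{-2}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:F}
For $T_1\le Q^{3/2}$ and $W\ge1$, the set of $t$ with $Q^{1/2}\le|t|\le T_1$
and $|F(t)|\ge WQ^{1/2}$ has measure
\[
\ll X^{O(\eta)}T_1\bigl(W^{-4}+(T_1^3Q^{-4})^{2/7}W^{-34/7}\bigr).
\]
\end{lemma}
\begin{proof}
Since $F(-t)=\overline{F(t)}$, it suffices to consider $Y/2\le t\le Y$ with $Q^{1/2}\le Y\le T_1$.
After a smooth cutoff in $t/Y$, the function $V_2(x,t/T)$ is a weight in $(x,t/Y)$.
By Lemma \ref{lem:osc}(i), only positive $h\approx K=Y/Q$ matter in \eqref{FP}.
By Lemma \ref{lem:osc}(ii), up to a negligible error $F(t)$ is $QY^{-1/2}=(Q/K)^{1/2}$ times
a sum of $\preceq1$ functions $U(t)$. Now apply Lemma \ref{lem:U}.
\end{proof}

\section{Completion of the proof}
\begin{lemma}\label{lem:bulk}
We have $\Sigma(\Lambda)=C_{k,\ell}\M+O(\M B^{-1})$ provided $T\le X^{\theta(k,\ell)-\epsilon}$.
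Under the Riemann hypothesis, the same holds provided $T\le(PQ)^{1/2}X^{-\epsilon}$.
\end{lemma}
\begin{proof}
\emph{Case 1: $T\le P^{5/12}X^{-\epsilon}$.}
Huxley's theorem (\cite{Huxley}, in the form of \cite[Lemma 8]{Suzuki}) gives
$\sum_{v<m\le v+h}\Lambda(m)=h(1+O(B^{-1}))$ for $v\approx P$ and $v^{7/12+\epsilon/2}\le h\le v$.
By partial summation, for good $x=n/Q$,
\[
\sum_m\Lambda(m)\,u\Bigl(\frac{m^k+n^\ell-X}H\Bigr)
=\frac P{kT}(1-x^\ell)^{\frac1k-1}\bigl(1+O(B^{-1})\bigr).
\]
Multiplying by $w(n/Q)$ and summing over $n$ proves the claim.

In the other cases we show that $\E(\Lambda)$ is smaller than $\M$ by a power of $X$,
which suffices by Lemma \ref{lem:expand}.
In Cases 2--4 we put $\tau=\tau(\nu)$ and $T_0=P^\tau$, and assume $T\le T_0X^{-\epsilon}$.
There it is enough to bound $\E(a)$ for a convolution $a$ from Lemma \ref{lem:HB}
with $N_1\cdots N_{10}\approx P$.

\emph{Case 2: $\nu\ge2$.} Here $Q/T\ge X^\epsilon$, so \eqref{E1} is negligible.

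\emph{Case 3: $\frac79\le\nu\le2$.} Let $S=P^{(2-\nu)/11}\le P^{1/9}$. Then
\[
T_0=QS=P^2S^{-10},\qquad Q\ge PS^{-2}.
\]
In \eqref{E1}, the terms with $|h|>SX^{-\epsilon/2}$ are negligible.
So it suffices to bound the sum over $m$ by $X^{O(\eta)}P/S$ when $\Theta=|h|Q\in[Q,QS]$.
If some subproduct $M_2$ of the $N_i$ satisfies $S^2\preceq M_2\preceq P^{1/2}$,
this follows from Lemma \ref{lem:bil} with $M_1=P/M_2$, and Lemma \ref{lem:Z}(c).
Otherwise we are in case (I) with $N_1\succeq PS^{-2}$.
By the second derivative test and partial summation, the sum over the first variable is then
\[
\preceq\Theta^{1/2}+N_1\Theta^{-1/2}\le PS^{-5}+N_1Q^{-1/2}\preceq N_1/S,
\]
and we sum trivially over the others.

\emph{Case 4: $\nu\le\frac79$.} Here $T_0\le Q^{3/2}$. Put $T_1=T_0X^{-\epsilon/2}$.
In \eqref{E2}, only $Q^{1/2}\le|t|\le T_1$ matters.
Divide this range into $O(L)$ sets on which $1+|F(t)|Q^{-1/2}\asymp W$.
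By Lemma \ref{lem:F}, such a set has $dt/T_0$-measure
\[
\ll X^{O(\eta)-\epsilon/2}\max\bigl(W^{-4},(T_0^3Q^{-4})^{2/7}W^{-34/7}\bigr).
\]
We apply H\"older's inequality with exponent $\frac43$ or $\frac{34}{27}$,
according to which term is larger. This gives
\[
\E(a)\ll X^{O(\eta)-\epsilon/10}\,\M\,\frac{T_0}{(PQ)^{1/2}}
\Bigl(\|D\|_{4/3}+(T_0^3Q^{-4})^{1/17}\|D\|_{34/27}\Bigr)
\]
up to a negligible error. By Lemma \ref{lem:norm}, it remains to check that
\begin{equation}\label{check}
2\tau+2e_1\le1+\nu,\qquad40\tau+34e_2\le17+25\nu,
\end{equation}
where we take $e_2=e_1$ if $\tau<\frac23$.
The first inequality, and the second when $\tau\ge\frac23$, follow from
\[
\tau\le\min\bigl(\tfrac12+\tfrac\nu2,\ \tfrac25+\tfrac{2\nu}3,\ \tfrac14+\nu,\ 2\nu,\
\tfrac{17}{40}+\tfrac{5\nu}8,\ \tfrac{23}{60}+\tfrac{25\nu}{36},\ \tfrac14+\tfrac{25\nu}{26}\bigr).
\]
This holds at the vertices $(0,0)$, $(\frac12,\frac{263}{360})$, $(\frac35,\frac45)$,
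$(\frac79,\frac89)$ of the graph of $\tau$, and hence throughout.
If $\tau<\frac23$, then $25\nu\ge17\tau$ and $e_1=\max(\frac38-\frac\tau2,\frac12-\frac{3\tau}4)$.
So $23\tau+34e_1\le17$, and \eqref{check} holds again.

\emph{Case 5: the conditional claim.} By Cases 2 and 3 we may assume $Q\le P$.
Put $T_1=(PQ)^{1/2}X^{-\epsilon/2}$.
We use \eqref{E2} with $a(m)=\Lambda(m)\omega(m/P)$, where the weight $\omega$
is supported on positive $z\approx1$ and $\omega(m/P)=1$ for all $m$ occurring in $\Sigma$ or $\Sigma_0$.
Under the Riemann hypothesis, the explicit formula gives
$\sum a(m)m^{-it}\preceq P^{1/2}$ for $Q^{1/2}\le|t|\le T_1$.
In this range the integral in \eqref{F} is negligible.
The squared modulus of the sum in \eqref{F} has integral over $\mathbb R$
\[
\preceq T\sum_{n,n'\le Q}\bigl(1+T|n-n'|/Q\bigr)^{-2}\ll Q(T+Q).
\]
As in \cite{LZ1}, we finish by Cauchy's inequality:
\[
\E(a)\preceq T^{-1}\bigl(PT_1Q(T+Q)\bigr)^{1/2}\ll\M X^{-\epsilon/4}.\qedhere
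\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:12} and \ref{thm:RH}]
In all the ranges concerned, $T\le QP^{1/2}X^{-\epsilon}$.
Hence the proper prime powers, which contribute $\preceq P^{1/2}(1+Q/T)$ to $\Sigma(\Lambda)$,
can be absorbed in $O(\M B^{-1})$. Lemma \ref{lem:bulk}, for both choices of $u$, then gives
\begin{equation}\label{inner}
\sum_{X<p^k+n^\ell\le X+H}w(n/Q)\log p=C_{k,\ell}\M+O(\M B^{-1}).
\end{equation}
Lemma \ref{lem:ends} bounds the solutions with $w(n/Q)\ne1$, and only its term $T^{1/2}L$ needs comment.
If $\nu\le2$, then $T\le(PQ)^{2/3}X^{-\epsilon}$, so $T^{1/2}L\ll\M B^{-1}$.
If $\nu\ge2$, then $T\le Q$, so $T^{1/2}\le QT^{-1/\ell}=H^{1/\ell}$.
This proves Theorems \ref{thm:main} and \ref{thm:RH}.
Theorem \ref{thm:12} follows because $\theta(1,2)=\frac{263}{360}$.
\end{proof}

\section{Comparison of the exponents}
\begin{lemma}\label{lem:compare}
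For $k,\ell\ge2$, we have $\theta^*<\theta(k,\ell)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k\ge\ell+2$ and $(k,\ell)\ne(4,2)$;
\item[(b)] $k=\ell+1\ge6$;
\item[(c)] $\ell=k\ge13$, or $\ell=k+1\ge12$, or $\ell=k+2\ge11$;
\item[(d)] $\ell\ge k+3\ge7$;
\item[(e)] $k=2$ and $\ell\ge10$, or $k=3$ and $\ell\ge11$.
\end{enumerate}
These cases leave $41$ pairs, all with $\max(k,\ell)\le12$.
\end{lemma}
\begin{proof}
Note that $k\theta^*=\min(\frac{k\nu}{k-1},\frac\ell{\ell-1})$.
In case (a), $\tau(\nu)\ge\nu>\frac\ell{\ell-1}$.
In cases (b) and (c), $\tau(\nu)=(2+10\nu)/11$. The required inequality reduces to
$(\ell-1)^2>11$ and to $k+11+\frac{11}{k-1}<2\ell$ respectively, and both hold.
In case (d), if $\nu<\frac35$ then $\tau(\nu)>\frac43\nu\ge k\theta^*$.
If $\nu\ge\frac35$, then $\tau(\nu)\ge\frac{1+\nu}2>\frac{k\nu}{k-1}$, because $(\ell-k)(k-1)>2k$.
In case (e), $k\theta^*\le\frac9{22}<\frac5{12}$.
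The omitted pairs number $4$ with $k>\ell$, $27$ with $k\le\ell\le k+2$, and $10$ with $\ell\ge k+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The claim about the pairs $(k,\ell)$ is Lemma \ref{lem:compare}.
We may assume $2\epsilon<\theta-\theta^*$, where $\theta=\theta(k,\ell)$. We have
\[
\frac{H^{1/k}}\M=\Bigl(\frac{X^{1-\frac k{\ell(k-1)}}}H\Bigr)^{1-\frac1k},\qquad
\frac{H^{1/\ell}L}\M=\Bigl(\frac{X^{1-\frac\ell{k(\ell-1)}}L^{\frac\ell{\ell-1}}}H\Bigr)^{1-\frac1\ell},
\]
and $H_0$ is the larger of the two numerators on the right.
If $H/H_0\to\infty$, the asymptotic formula therefore follows from Theorem \ref{thm:main}.

Suppose that $H\ll H_0$. If $k<\ell$, let $X$ run through the $\ell$-th powers.
The solutions with $n=Q$ and $p\le H^{1/k}$ contribute $\gg H^{1/k}$.
If $k\ge\ell$, let $X$ run through the $k$-th powers of primes.
The solutions with $p=P$ and $n\le H^{1/\ell}$ contribute $\gg H^{1/\ell}L$.
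In both cases these solutions have $w(n/Q)=0$ and contribute $\gg\M(H_0/H)^{1/2}\gg\M$.
If $H\ge X^{1-\theta+\epsilon}$, this comes in addition to the sum \eqref{inner}.
If $H<X^{1-\theta+\epsilon}$, it is by itself $\gg\M X^{\epsilon/2}$.
Thus the asymptotic formula fails along our sequence of $X$.
\end{proof}

\end{document}
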